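\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\newtheorem*{theorem*}{Theorem}

\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title[Sharp large deviations for return times]{Sharp large deviations for return times in almost every ball for axiom A diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the successive return times into a ball for an axiom A diffeomorphism in any dimension. For all radii outside a set of Hausdorff dimension zero, and for all H\"older equilibrium states at once, we prove a Large Deviation Principle on the whole range, with a real-analytic rate function and exact asymptotics. The underlying discontinuous potentials have no phase transition, their equilibrium states converge at temperature zero, and the extreme return frequencies are realized by periodic orbits. We also answer a question of Leplaideur and Saussol on the cumulant generating function.
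\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an ergodic invariant probability of a dynamical system and let $A$ be a set of positive measure. By the theorems of Kac and Birkhoff, the time $r_A^n$ of the $n$th return into $A$ is almost surely equivalent to $n/\mu(A)$. As in \cite{LS}, we say that the return times satisfy the Large Deviation Principle (LDP) with \emph{rate function} $\Phi_A$ if
\begin{align*}
\lim_{n\to\infty}\frac1n\log\mu\{r_A^n\ge nu\}&=\Phi_A(u)\quad\text{for all }u>1/\mu(A),\\
\lim_{n\to\infty}\frac1n\log\mu\{r_A^n\le nu\}&=\Phi_A(u)\quad\text{for all }0\le u<1/\mu(A).
\end{align*}
One expects $\Phi_A$ to be the Legendre transform of the \emph{cumulant generating function} $\Psi_A$:
\begin{equation}\label{legendre}
\Phi_A(u)=\inf_\alpha\{-\alpha u+\Psi_A(\alpha)\},\qquad
\Psi_A(\alpha)=\lim_{n\to\infty}\frac1n\log\int e^{\alpha r_A^n}d\mu .
\end{equation}

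For an axiom A diffeomorphism and a H\"older equilibrium state, Chazottes and Leplaideur \cite{CL} treated unions of Markov rectangles. Leplaideur and Saussol \cite{LS} proved that the rate function exists (two values of $u$ are set aside in their revised version) when no invariant measure charges $\partial A$. They checked this hypothesis for most balls under an automorphism of the two-torus. For smooth domains in higher dimension they obtained an LDP near the average. Their method, a monotone approximation by rectangles, gives no smoothness of $\Phi_A$, and they left open whether $\Psi_A$ tends to infinity at the end of its interval of definition. Monotonicity in a parameter, used for escape rates in \cite{DW}, likewise gives the existence of exponential rates and no more.

For H\"older observables one has much more: the rate function is analytic, and there are exact asymptotics in the style of \cite{BR} (see \cite{PS} and its references). These come from a spectral gap. For return times the relevant potentials are $\phi+t\one_A$. They are discontinuous, and far from the average $t$ is large, so perturbation theory does not apply. The usual remedy is to assume that the discontinuities carry less than the full pressure, as in \cite{BS}. The difficulty is to verify such a gap for all $t$.

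Our starting point is that almost every ball has a gap \emph{of the same size for all potentials}. For one equilibrium state this is an elementary fact about measures on the line. Since the size of the gap does not depend on the state, it passes from a countable dense family of potentials to all of them. From this we construct one renewal structure which controls every $t$, up to $t=\pm\infty$. The consequence is that a typical ball, of any size and in any dimension, behaves like a union of rectangles.

Several tools are borrowed. The random memory of a Gibbs measure comes from \cite{La,CFF}, and the analysis of a Markov renewal equation is classical \cite{NN}. For locally constant potentials, convergence at temperature zero is due to Br\'emont \cite{Br}, whose use of analytic geometry we follow, and to Leplaideur \cite{Le}. It can fail for Lipschitz potentials \cite{CH}. We state the theorem for subshifts of finite type and then apply it on the manifold.

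\section{Statements}

Let $(\Sigma,\s)$ be a two-sided mixing subshift of finite type. For a bounded Borel function $\psi$ we set
\[
\CP(\psi)=\sup_\nu\Big(h_\nu+\int\psi\,d\nu\Big),
\]
where $\nu$ runs over the invariant probabilities. A measure which realizes the supremum is an equilibrium state. For H\"older $\psi$ it is unique, and we denote it by $\mu_\psi$.

An $m$-cylinder is obtained by fixing the coordinates $-m,\dots,m$. For a Borel set $A$, let $\CB_m$ be the union of the $m$-cylinders contained in $A$, let $\CC_m$ be the union of those which meet $A$, and let $\CD_m=\CC_m\setminus\CB_m$. The sets $\CD_m$ decrease to $\partial A$. We say that $A$ has a \emph{uniformly thin boundary} if there exists $\gamma>0$ such that
\begin{equation}\label{thin}
\mu_\psi(\CD_m)=O(e^{-\gamma m})\quad\text{for every H\"older function }\psi.
\end{equation}
The implied constant may depend on $\psi$, but $\gamma$ may not.

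We denote by $r_A^n(x)$ the $n$th integer $k\ge1$ such that $\s^kx\in A$, by $S_k\psi$ the Birkhoff sums of $\psi$, and we put $N_k=S_k\one_A$. Let
\[
\beta_+=\sup_\nu\nu(A),\quad \beta_-=\inf_\nu\nu(A),\quad
\ul u=1/\beta_+,\quad \ol u=1/\beta_-\le+\infty .
\]
Let $\Gamma$ be the subgroup of $\Z^2$ generated by the pairs $(k,N_k(x))$ with $\s^kx=x$. Finally, given a H\"older function $\phi$, we set
\[
\Lambda(t)=\CP(\phi+t\one_A)-\CP(\phi),\qquad \alpha_0=-\lim_{t\to-\infty}\Lambda(t).
\]

\begin{theorem*}
Let $A\subset\Sigma$ be a Borel set with a uniformly thin boundary. Let $\phi$ be any H\"older function, and assume that $0<\mu_\phi(A)<1$.
\begin{enumerate}
\item\label{p1} The return times into $A$ satisfy the LDP for $\mu_\phi$, with no exceptional value of $u$, and
\[
\Phi_A(u)=\inf_{t\in\R}\{u\Lambda(t)-t\}.
\]
This function is real-analytic with $\Phi_A''<0$ on $]\ul u,\ol u[$, and equals $-\infty$ outside $[\ul u,\ol u]$. The function $\Psi_A$ exists and is real-analytic on $]-\infty,\alpha_0[$, it tends to $+\infty$ at $\alpha_0$, and \eqref{legendre} holds.

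\item\label{p2} The group $\Gamma$ has finite index. There are real-analytic functions $c_{k,n}\ge0$ on $]\ul u,\ol u[$, without common zero and depending only on the class of $(k,n)$ modulo $\Gamma$, such that
\[
\mu_\phi\{r_A^n=k\}=\big(c_{k,n}(k/n)+o(1)\big)\frac{e^{n\Phi_A(k/n)}}{\sqrt n}
\]
as $n\to\infty$, uniformly for $k/n$ in compact subsets of $]\ul u,\ol u[$. The same holds, with strictly positive functions, for $\mu_\phi\{r_A^n>k\}$ on $]1/\mu_\phi(A),\ol u[$ and for $\mu_\phi\{r_A^n\le k\}$ on $]\ul u,1/\mu_\phi(A)[$.

\item\label{p3} The function $\Lambda$ is real-analytic on $\R$, with $\Lambda''>0$. For each $t$ the potential $\phi+t\one_A$ has a unique equilibrium state $m_t$. The measures $m_t$ converge weakly as $t\to+\infty$, and also as $t\to-\infty$.

\item\label{p4} Both $\beta_+$ and $\beta_-$ are attained on periodic orbits.
\end{enumerate}
\end{theorem*}

The dependence on the class modulo $\Gamma$ is the usual lattice effect. There is only one class if, for instance, $A$ and its complement each contain a fixed point.

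The strength of the theorem comes from the fact that \eqref{thin} holds almost always.

\begin{proposition}\label{levels}
Let $g:\Sigma\to\R$ be H\"older. There is a set $E\subset\R$ of Hausdorff dimension zero such that $\{g<r\}$ has a uniformly thin boundary for every $r\notin E$.
\end{proposition}

Let now $\Omega$ be a mixing basic set of an axiom A diffeomorphism of a compact Riemannian manifold $X$. A Markov partition gives a H\"older, finite-to-one coding $\pi:\Sigma\to\Omega$ \cite{Bo}. Invariant measures lift to $\Sigma$, and $\pi$ preserves their entropy. The conclusions of the theorem therefore hold for $V\subset X$ as soon as $\pi^{-1}V$ satisfies its hypotheses, the group $\Gamma$ being computed in $\Sigma$.

\begin{example}\label{balls}
Fix any $y\in X$, and consider the radii $r$ strictly between the minimum and the maximum of $d(y,\cdot)$ on $\Omega$. Outside a set of radii of Hausdorff dimension zero, the theorem applies to the ball $B(y,r)$ for every H\"older potential. Outside such a set, the extreme frequencies $\beta_\pm(r)$ are moreover rational and locally constant.
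\end{example}

\begin{proof}
Apply Proposition~\ref{levels} to $g=d(y,\pi(\cdot))$, and add to $E$ the countably many values of $g$ at periodic points. For $r\notin E$, the two orbits of point~\ref{p4} keep their frequencies when $r$ moves slightly. The functions $\beta_\pm$ are non-decreasing, so $\beta_+$ is constant on a left neighborhood of $r$ and $\beta_-$ on a right neighborhood. It remains to remove the countably many endpoints of their maximal intervals of constancy.
\end{proof}

One can also keep the shape of the set and move it.

\begin{proposition}\label{moving}
Let $V\subset X$ be a Borel set such that the $\eps$-neighborhood of $\partial V$ has volume $O(\eps^a)$ for some $a>0$. Let $(f_v)$ be a smooth family of diffeomorphisms of $X$, indexed by a closed Euclidean ball, such that $v\mapsto f_v^{-1}(y)$ is a submersion for each $y$. Then $\pi^{-1}(f_vV)$ has a uniformly thin boundary for Lebesgue almost every $v$.
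\end{proposition}

On a torus, this covers almost every translate of any domain with piecewise $C^1$ boundary.

Condition \eqref{thin} implies that no invariant measure charges $\partial A$ (Lemma~\ref{approx}), which is the hypothesis of \cite{LS}. The next proposition shows that this weaker hypothesis is not enough for our theorem. Thus the question of \cite{LS} on the limit of $\Psi_A$ has a positive answer for typical sets and a negative one in general. The proposition also shows that some levels must be excluded even when $g$ is a quadratic polynomial.

\begin{proposition}\label{counter}
\textup{(a)} There is an open set $A\subset\{0,1\}^\Z$, whose boundary is charged by no invariant measure, such that for $\phi=0$ the function $\Lambda$ is constant on a half-line and $\Psi_A$ has a finite limit at $\alpha_0$.

\textup{(b)} There are an affine horseshoe in $\R^3$, a Markov measure on it and a round disc $D\subset\R^2$, such that the return times into $D\times\R$ do not satisfy the LDP.
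\end{proposition}

\medskip
\textit{Outline of the proof of the theorem:} Section~\ref{s-thin} contains the proofs of Propositions~\ref{levels} and~\ref{moving} and two consequences of \eqref{thin}. In Section~\ref{s-ren} we cut the orbits into conditionally independent pieces, and show that long pieces are exponentially rare for all $t$ simultaneously. Section~\ref{s-sharp} treats finite $t$, that is, the interior of the range. Section~\ref{s-zero} treats $t=\pm\infty$, that is, its endpoints. Proposition~\ref{counter} is proved in Section~\ref{s-ex}.

\section{Sets with a uniformly thin boundary}\label{s-thin}

We first collect the classical facts that we use. We then prove that \eqref{thin} is typical, and derive two of its consequences.

\subsection{Equilibrium states}

If $I$ is an interval of integers, $x_I$ is the corresponding word of $x$. The measure of the cylinder defined by a word $w$ is written $\nu[w]$. For H\"older $\psi$, the measure $\mu_\psi$ is mixing, and there is $K\ge1$ such that
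\begin{equation}\label{gibbs}
\frac1K\le\frac{\mu_\psi[x_{[0,n[}]}{e^{S_n\psi(x)-n\CP(\psi)}}\le K,
\qquad
\frac1K\le\frac{\mu_\psi[ww']}{\mu_\psi[w]\,\mu_\psi[w']}\le K
\end{equation}
for all $x$, $n$ and all admissible words $ww'$. The conditional probability of $x_0$ given $(x_j)_{j<0}$ is a positive H\"older function on $\Sigma$. These facts follow from the Ruelle--Perron--Frobenius theorem \cite{Bo}.

Periodic measures are dense among invariant measures, and the entropy is upper semi-continuous. By \cite[Theorem 9.12]{Wa} and the density of H\"older functions, every invariant $\nu$ satisfies
\begin{equation}\label{dual}
h_\nu=\inf\Big\{\CP(\psi)-\int\psi\,d\nu:\ \psi\text{ H\"older}\Big\}.
\end{equation}

\subsection{Typical sets}

Let $\CH$ be the countable set of locally constant functions with rational values.

\begin{lemma}\label{countable}
If $\mu_\psi(\CD_m)=O(e^{-2\gamma m})$ for all $\psi\in\CH$, then \eqref{thin} holds.
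\end{lemma}

\begin{proof}
Given a H\"older $\psi$, take $\psi'\in\CH$ with $\|\psi-\psi'\|_\infty\le\gamma/4$. The two pressures differ by at most $\gamma/4$, so \eqref{gibbs} gives $\mu_\psi[w]\le Ce^{\gamma|w|/2}\mu_{\psi'}[w]$. Sum over the words of length $2m+1$ which make up $\CD_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{levels}]
For $s>0$ and $\psi\in\CH$, let $E(s,\psi,j)$ be the set of $r$ such that $\mu_\psi\{|g-r|\le2^{-j}\}>2^{-sj}$. It contains at most $2^{sj}$ points at mutual distances greater than $2^{1-j}$, so it is covered by at most $2^{sj}$ intervals of length $2^{2-j}$. Hence
\[
E_s=\bigcup_{\psi\in\CH}\limsup_{j\to\infty}E(s,\psi,j)
\]
has Hausdorff dimension at most $s$, and $E=\bigcap_{s>0}E_s$ has dimension zero.

Let $r\notin E_s$ and $A=\{g<r\}$. The oscillation of $g$ on $m$-cylinders is at most $C2^{-am}$ for some $a>0$, so $\CD_m\subset\{|g-r|\le C2^{-am}\}$. Thus $\mu_\psi(\CD_m)=O(2^{-sam})$ for all $\psi\in\CH$, and Lemma~\ref{countable} applies.
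\end{proof}

\begin{proof}[Proof of Proposition~\ref{moving}]
Let $\CD_m^v$ be the sets attached to $\pi^{-1}(f_vV)$. There is $b>0$ such that $x\in\CD_m^v$ implies $d(f_v^{-1}\pi x,\partial V)\le Ce^{-bm}$. The image of Lebesgue measure under $v\mapsto f_v^{-1}(y)$ has a density bounded uniformly in $y$. By Fubini's theorem, $\int\mu_\psi(\CD_m^v)\,dv\le Ce^{-abm}$. So for almost every $v$ and all $\psi\in\CH$, the series $\sum_me^{abm/2}\mu_\psi(\CD_m^v)$ converges. We conclude with Lemma~\ref{countable}.
\end{proof}

\subsection{Two consequences}

From now until the end of Section~\ref{s-zero}, $A$ and $\phi$ are as in the theorem, and $\mu=\mu_\phi$.

\begin{lemma}\label{approx}
We have $\sup_\nu\nu(\CD_m)\to0$. Consequently $\nu\mapsto\nu(A)$ is continuous on the invariant probabilities, $\frac1k\sup N_k\to\beta_+$, $\frac1k\inf N_k\to\beta_-$, and for every real $t$ and locally constant $\chi$
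\[
\lim_{k\to\infty}\frac1k\log\int e^{tN_k+S_k\chi}d\mu=\CP(\phi+t\one_A+\chi)-\CP(\phi).
\]
\end{lemma}

\begin{proof}
We start as in the estimate of the boundary pressure in \cite{LS}. Suppose that $\nu$ is ergodic and $\nu(\partial A)>0$. For every H\"older $\psi$,
\[
\mu_\psi(\CD_m)\ge\int_{\partial A}\frac{\mu_\psi[x_{[-m,m]}]}{\nu[x_{[-m,m]}]}\,d\nu(x).
\]
By \eqref{gibbs} and the theorems of Birkhoff and Shannon--McMillan--Breiman, the logarithm of the integrand, divided by $2m$, converges in probability to $h_\nu+\int\psi\,d\nu-\CP(\psi)$. By \eqref{thin} this number is at most $-\gamma/2$. As $\psi$ is arbitrary, this contradicts \eqref{dual}.

So no invariant measure charges $\partial A$, and Dini's theorem gives $\sup_\nu\nu(\CD_m)\to0$. The other assertions are classical for the sets $\CB_m$ and $\CC_m$, whose indicator functions are locally constant. They pass to $A$ because $\CB_m\subset A\subset\CC_m$.
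\end{proof}

The next lemma extends \eqref{thin} to words whose parts are weighted by different measures. We identify $\CD_m$ with a set of admissible words of length $2m+1$.

\begin{lemma}\label{mixed}
Let $\nu_0,\nu_1$ be equilibrium states of H\"older functions. There is $C$ such that, for every $m$ and every division of $[-m,m]$ into three consecutive, possibly empty, intervals,
\[
\sum_{ww'w''\in\CD_m}\nu_0[w]\,\nu_1[w']\,\nu_0[w'']\le Ce^{-\gamma m/2},
\]
where $w,w',w''$ are the words on the three intervals.
\end{lemma}

\begin{proof}
Let $K$ be a constant in \eqref{gibbs} for both measures. Choose $L$ with $(2K)^{2/L}\le e^{\gamma/2}$, and put
\[
\psi(x)=\frac1L\log\big(\nu_0[x_{[0,L[}]+\nu_1[x_{[0,L[}]\big).
\]
For every invariant $\nu$, Jensen's inequality gives
\[
L\Big(h_\nu+\int\psi\,d\nu\Big)\le\sum_{|w|=L}\nu[w]\log\frac{\nu_0[w]+\nu_1[w]}{\nu[w]}\le\log2 .
\]
Thus $\CP(\psi)\le(\log2)/L$.

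Let $w=x_{[0,n[}$ and $0\le l<L$. Cutting $w$ into blocks of length $L$ from the position $l$ on, we get
\[
\log\nu_i[w]\le\frac nL\log K+L\sum_{\substack{0\le j\le n-L\\ j\equiv l \bmod L}}\psi(\s^jx).
\]
We average over $l$ and use \eqref{gibbs} for $\psi$. This gives $\nu_i[w]\le C(2K)^{|w|/L}\mu_\psi[w]$ for $i=0,1$ and all $w$. By \eqref{gibbs} again, the sum in the statement is at most $C'(2K)^{(2m+1)/L}\mu_\psi(\CD_m)$, and \eqref{thin} concludes.
\end{proof}

\section{A renewal structure for the visits to $A$}\label{s-ren}

We define times at which the past and the future of the orbit decouple. We then estimate the weight of long intervals without such a time, and obtain a renewal equation with finite matrices. The construction depends on an integer $M\ge1$.

\subsection{Cuts}

Let $p(x)$ be the conditional probability, for $\mu$, of $x_0$ given $(x_j)_{j<0}$. Let $p_m(x)$ be the minimum of $p$ on the points which agree with $x$ on $[-m,0]$. Then $p_m$ increases to $p$, and $1-p_m/p\le C\theta^m$, where $C$ and $\theta\in\,]0,1[$ depend only on $\phi$.

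Let $x$ have law $\mu$, and let $(U_j)_{j\in\Z}$ be independent uniform variables on $[0,1]$, independent of $x$. Their joint law $\PP$ is invariant and ergodic for the shift. We define two almost surely finite ranges:
\begin{align*}
\rho_j&=\min\{m\ge M:\ \s^jx\notin\CD_m\},\\
\ell_j&=\min\{m\ge M:\ U_j\le(p_{m+M}/p)(\s^{j+M}x)\}.
\end{align*}
The first one tells how far from $j$ one must read to decide whether $\s^jx\in A$. The second one tells how far to the left of $j$ one must read to draw the letter $x_{j+M}$. Given $x$, the $\ell_j$ are independent, and
\begin{equation}\label{memory}
\PP(\ell_j>m\mid x)\le C\theta^m\qquad(m\ge M).
\end{equation}

An integer $c$ is a \emph{cut} if the two events
\begin{align*}
E_c^-&=\{j+\rho_j<c+M\text{ for all }j<c\},\\
E_c^+&=\{j-\max(\rho_j,\ell_j)\ge c-M\text{ for all }j\ge c\}
\end{align*}
occur. The \emph{state} at $c$ is the word $\xi_c=x_{[c-M,c+M[}$. Put $W_j=(\rho_j,\ell_j,x_{[j-\rho_j,j+\rho_j]})$, and note that $W_j$ determines $\one_A(\s^jx)$. The \emph{past} at $c$ is $(W_j)_{j<c}$, and the \emph{future} is $(W_j)_{j\ge c}$.

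\begin{lemma}\label{markov}
Conditionally on $c$ being a cut with a given state, the past and the future at $c$ are independent. The cuts to the left of $c$ and their states are then determined by the past, and those to the right by the future.
\end{lemma}

\begin{proof}
Let $\CF_c$ be generated by the pairs $(x_{j+M},\ell_j)$, $j<c$. These pairs are functions of $(x_j)_{j<c+M}$ and $(U_j)_{j<c}$. So for $m\ge M$ and every letter $a$ allowed after $x_{c+M-1}$,
\[
\PP(x_{c+M}=a,\ \ell_c\le m\mid\CF_c)=p_{m+M}(\cdots x_{c+M-1}a),
\]
and the right side involves no coordinate to the left of $c-m$. We take differences in $m$ and multiply over successive sites. This shows that a finite string of pairs $(x_{j+M},\ell_j)$, starting at $j=c$ and satisfying $j-\ell_j\ge c-M$, has a conditional probability which depends only on $\xi_c$. The same is then true of every event which is determined by $\xi_c$ and the pairs with $j\ge c$, and on which $j-\ell_j\ge c-M$ for all $j\ge c$.

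Whether $\rho_j\le m$ is decided by $x_{[j-m,j+m]}$. Hence the intersection of $E_c^+$ with an event of the future is of this kind, while the intersection of $E_c^-$ with an event of the past belongs to $\CF_c$. This proves independence.

If $c'<c$, the conditions in $E_{c'}^+$ which concern the sites $j\ge c$ follow from $E_c^+$. If $c'>c$, the conditions in $E_{c'}^-$ which concern the sites $j<c$ follow from $E_c^-$. This proves the second assertion.
\end{proof}

We call an interval $[j-m,j+m]$, with $m\ge M$, \emph{bad} if $\s^jx\in\CD_m$ or $\ell_j>m$. Then $c$ fails to be a cut exactly when $[j-m,j+m]$ is bad for one of the pairs
\begin{equation}\label{notcut}
j\ge c,\ m=M+j-c\qquad\text{or}\qquad j<c,\ m=M+c-j-1.
\end{equation}
Each of these intervals contains $[c-M,c+M[$.

\subsection{Long intervals without a cut}

For real $t$, let
\[
G_k(t)=\EE\big[e^{tN_k};\ \text{there is no cut in }[1,k-1]\big].
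\]
The following estimate is the core of the proof.

\begin{proposition}\label{gap}
There exist $\kappa>0$ and $M_0$ such that, for all $M\ge M_0$ and all real $t$,
\[
G_k(t)=O\big(e^{k(\Lambda(t)-\kappa)}\big).
\]
The implied constant is locally uniform in $t$.
\end{proposition}

\begin{proof}
Put $\gamma'=\min(\gamma/4,\frac12\log\frac1\theta)$ and $\kappa=\gamma'/32$. These numbers do not depend on $t$.

\emph{Step 1.} We fix $t$, and show that for all $M$ larger than some $M(t)$,
\begin{equation}\label{step1}
G_k(t)=O\big(e^{k(\Lambda(t)-4\kappa)}\big).
\end{equation}
By Lemma~\ref{approx} there is a locally constant $\chi\ge t\one_A$, of the form $t\one_{\CC_m}$ or $t\one_{\CB_m}$, such that $\CP(\phi+\chi)-\CP(\phi)\le\Lambda(t)+2\kappa$. Let $\nu_0=\mu$ and $\nu_1=\mu_{\phi+\chi}$. If a finite interval $I$ is the union of the consecutive intervals $I^-$, $[0,k[$ and $I^+$, then \eqref{gibbs} gives
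\begin{equation}\label{tilt}
e^{tN_k(x)}\mu[x_I]\le Ce^{k(\Lambda(t)+2\kappa)}\,\nu_0[x_{I^-}]\,\nu_1[x_{[0,k[}]\,\nu_0[x_{I^+}].
\end{equation}

Let $J_i=[j_i-m_i,j_i+m_i]$, $1\le i\le l$, be disjoint intervals with $m_i\ge M$. By \eqref{memory}, the probability given $x$ that they are all bad is at most
\[
\prod_i\big(\one_{\CD_{m_i}}(\s^{j_i}x)+C\theta^{m_i}\big),
\]
and the $i$th factor depends only on $x_{J_i}$. We multiply \eqref{tilt} by this product, with $I$ containing all the $J_i$, and sum over the words $x_I$. Cutting the words at the ends of the $J_i$ costs a factor $K^{2l}$. Each piece outside the $J_i$ then contributes at most $1$, and each $J_i$ is estimated by Lemma~\ref{mixed}. We obtain
\begin{equation}\label{family}
\EE\big[e^{tN_k};\ J_1,\dots,J_l\text{ are bad}\big]\le Ce^{k(\Lambda(t)+2\kappa)}\prod_iC_1e^{-\gamma'|J_i|}.
\end{equation}
The constants $C$ and $C_1$ depend on $t$, but not on $M$, $k$ or the intervals.

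Suppose that there is no cut in $[1,k-1]$. By \eqref{notcut}, this interval is covered by bad intervals. Take a minimal subcover and order it from left to right. Its intervals of even rank are pairwise disjoint, and so are those of odd rank. Hence there are disjoint bad intervals, all meeting $[1,k-1]$, of total length at least $(k-1)/2$.

We sum \eqref{family} over all such families, and use half of the exponent $\gamma'$ to account for the total length. At most $k(2m+1)$ intervals of radius $m$ meet $[1,k-1]$. Thus
\[
G_k(t)\le Ce^{k(\Lambda(t)+2\kappa)}\,e^{-\gamma'(k-1)/4}\prod_{m\ge M}\big(1+C_1e^{-\gamma'm}\big)^{k(2m+1)}.
\]
For large $M$ the product is at most $e^{2\kappa k}$. Since $\gamma'/4=8\kappa$, this is \eqref{step1}.

\emph{Step 2.} The function $\Lambda(t)-\beta_+t$ is continuous and non-increasing. It is bounded below, as one sees by testing the pressure on a measure with $\nu(A)=\beta_+$. So we can divide $[0,+\infty[$ into finitely many intervals $[t_i,t_{i+1}[$, the last one unbounded, on each of which it varies by at most $\kappa$. Let $M\ge\max_iM(t_i)$. For $t\in[t_i,t_{i+1}[$ we have $G_k(t)\le e^{(t-t_i)\sup N_k}G_k(t_i)$. By Lemma~\ref{approx},
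\[
\limsup_{k\to\infty}\frac1k\log G_k(t)\le\Lambda(t_i)+(t-t_i)\beta_+-4\kappa\le\Lambda(t)-3\kappa.
\]
Negative $t$ are treated in the same way with $\beta_-$. Local uniformity follows, because $\frac1k\log G_k$ and $\Lambda$ are $1$-Lipschitz.
\end{proof}

\subsection{The renewal equation}\label{ss-ren}

Let $M\ge M_0$. Proposition~\ref{gap} with $t=0$ shows that cuts exist. Let $\Xi$ be the finite set of states which occur at a cut with positive probability. For $\xi\in\Xi$, let $\PP_\xi$ be $\PP$ conditioned on $0$ being a cut with state $\xi$. Let $T$ be the first positive cut.

A \emph{step} from $\xi$ to $\xi'$ is a quadruple $e=(\xi,k,n,\xi')$ such that
\[
P(e):=\PP_\xi(T=k,\ N_k=n,\ \xi_k=\xi')>0.
\]
The steps are the edges of a graph on $\Xi$. This graph is strongly connected, because by ergodicity every state of $\Xi$ almost surely occurs at infinitely many positive cuts. We define a matrix $R$, a row $R_-$, a column $R_+$ and a scalar $R_\emptyset$, all functions of $(s,t)$. Here $F$ is either the constant $1$ or $\one_A$.
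\begin{align*}
R_{\xi\xi'}&=\EE_\xi\big[s^Te^{tN_T};\ \xi_T=\xi'\big],\\
(R_-)_\xi&=\sum_{k\ge0}s^k\,\EE\big[e^{tN_k};\ k\text{ is the first cut}\ge0,\ \xi_k=\xi\big],\\
(R_+)_\xi&=\sum_{k\ge0}s^k\,\EE_\xi\big[e^{tN_k}F\circ\s^k;\ T>k\big],\\
R_\emptyset&=\sum_{k\ge0}s^k\,\EE\big[e^{tN_k}F\circ\s^k;\ \text{there is no cut in }[0,k]\big].
\end{align*}
In each case the coefficient of $s^k$ is $O(G_k(\Re t))$. By Proposition~\ref{gap}, the four functions are holomorphic on
\begin{equation}\label{domain}
\big\{(s,t)\in\mathbb C^2:\ |s|<e^{\kappa-\Lambda(\Re t)}\big\}.
\end{equation}
Put $Z_k(t)=\int e^{tN_k}F\circ\s^k\,d\mu$. We decompose according to the cuts in $[0,k]$ and their states, and apply Lemma~\ref{markov} at each of them. This gives the identity of power series in $s$
\begin{equation}\label{renewal}
\sum_{k\ge0}Z_k(t)s^k=R_\emptyset+R_-\Big(\sum_{j\ge0}R^j\Big)R_+ .
\end{equation}

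For $s>0$ and real $t$ in the domain \eqref{domain}, the matrix $R$ is non-negative and irreducible. Let $\lambda(s,t)$ be its Perron eigenvalue. For $F=1$ all the entries of $R_\pm$ are positive, so \eqref{renewal} converges if and only if $\lambda(s,t)<1$. By Lemma~\ref{approx} its radius of convergence is $e^{-\Lambda(t)}$, which lies inside the domain. Therefore
\begin{equation}\label{perron}
\lambda\big(e^{-\Lambda(t)},t\big)=1\quad\text{for all }t\in\R.
\end{equation}

\subsection{Cycles and periodic orbits}

A \emph{cycle} is a closed path of steps. Its \emph{total} is the sum of their pairs $(k,n)$.

\begin{lemma}\label{cycles}
If a cycle has total $(k,n)$, there is a point $x'$ with $\s^kx'=x'$ and $N_k(x')=n$. For all large $M$, the totals of the cycles generate $\Gamma$. This group has finite index and contains an element of the form $(1,j)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{markov} a cycle occurs with positive probability. So there is a realization with cuts at $0$ and $k$, with $\xi_0=\xi_k$ and $N_k=n$. The word $x_{[-M,k+M[}$ has period $k$ and extends to a periodic point $x'$. For $0\le j<k$ the interval $[j-\rho_j,j+\rho_j]$ lies in $[-M,k+M[$. Hence $N_k(x')=n$.

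Conversely, fix $x'$ with $\s^kx'=x'$, and let $\xi=x'_{[-M,M[}$. Applying \eqref{dual} to the periodic measure of $x'$, we find a H\"older equilibrium state $\nu_1$ such that $\nu_1[\xi]\ge ce^{-\gamma M/4}$ for all $M$. Let $(j,m)$ be as in \eqref{notcut} for the position $0$. By \eqref{gibbs} and Lemma~\ref{mixed} with $\nu_0=\mu$,
\[
\mu\{\xi_0=\xi,\ \s^jx\in\CD_m\}\le C\frac{\mu[\xi]}{\nu_1[\xi]}e^{-\gamma m/2}.
\]
Summing over $j$ and using \eqref{memory}, we get
\[
\PP(\xi_0=\xi,\ 0\text{ is not a cut})=o(\mu[\xi])\quad\text{as }M\to\infty.
\]
The same holds at the position $k$. On the other hand $\mu[x'_{[-M,k+M[}]\ge c'\mu[\xi]$, with $c'>0$ independent of $M$. So for large $M$, with positive probability $x$ agrees with $x'$ on $[-M,k+M[$ and both $0$ and $k$ are cuts. This gives a cycle with total $(k,N_k(x'))$. Finitely many periodic points suffice to generate $\Gamma$, which proves the second assertion.

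Since $\Sigma$ is mixing, it has two coprime periods, so $\Gamma$ contains some $(1,j)$. If the index were infinite, we would have $\Gamma=\Z(1,j)$, hence $\nu(A)=j$ for all periodic measures. By density and Lemma~\ref{approx}, $\mu(A)$ would be an integer, which is excluded.
\end{proof}

We increase $M_0$ so that the cycles generate $\Gamma$ for all $M\ge M_0$.

\section{Analyticity and exact asymptotics inside the range}\label{s-sharp}

In this section we prove all the assertions of the theorem which involve only finite values of $t$.

\subsection{Absence of phase transition}\label{ss-unique}

The eigenvalue $\lambda$ is simple, so it is real-analytic, and $\partial_s\lambda>0$. By \eqref{perron} and the implicit function theorem, $\Lambda$ is real-analytic on $\R$.

Let $v(t)$ be a positive right eigenvector of $R(e^{-\Lambda(t)},t)$, analytic in $t$. For a step $e=(\xi,k,n,\xi')$, put
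\[
P_t(e)=P(e)\,e^{tn-k\Lambda(t)}\,v_{\xi'}(t)/v_\xi(t).
\]
For each $\xi$ and $t$, the sum of $P_t(e)$ over the steps leaving $\xi$ is $1$. We differentiate this identity twice, and average over $\xi$ with the stationary law of the Markov chain $P_t$. The second derivatives of $\log v_{\xi'}$ and $\log v_\xi$ cancel. Writing $\langle\cdot\rangle$ for the stationary mean over steps, we get
\[
\Lambda''(t)\langle k\rangle=\Big\langle\big(n-k\Lambda'(t)+(\log v_{\xi'})'-(\log v_\xi)'\big)^2\Big\rangle .
\]
If $\Lambda''(t)=0$, every cycle has a total with $n=k\Lambda'(t)$, and $\Gamma$ has infinite index. Hence $\Lambda''>0$.

Equilibrium states of $\phi+t\one_A$ exist, because $\nu\mapsto\nu(A)$ is continuous. To prove uniqueness, let $Q$ be an $m$-cylinder and take $M\ge\max(m,M_0)$. Then $W_j$ determines $\one_Q(\s^jx)$. We can therefore repeat Subsection~\ref{ss-ren} with the weight $e^{tN_k+t'S_k\one_Q}$, for $|t'|<\kappa/2$. The extra factor is at most $e^{k|t'|}$, and
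\[
\Lambda(t,t')=\CP(\phi+t\one_A+t'\one_Q)-\CP(\phi)
\]
differs from $\Lambda(t)$ by at most $|t'|$. So \eqref{perron} persists and $\Lambda(t,t')$ is analytic.

Any equilibrium state $m_t$ of $\phi+t\one_A$ satisfies $\Lambda(t,t')\ge\Lambda(t)+t'm_t(Q)$. With $\Delta(s,t,t')=\det(I-R)$, this gives
\begin{equation}\label{state}
m_t(Q)=\partial_{t'}\Lambda(t,0)=\frac{\partial_{t'}\Delta}{s\,\partial_s\Delta}\big(e^{-\Lambda(t)},t,0\big).
\end{equation}
The denominator is not zero, since $\lambda$ is simple and $\partial_s\lambda>0$. As $Q$ is arbitrary, $m_t$ is unique.

The derivative $\Lambda'$ is an analytic diffeomorphism from $\R$ onto $]\beta_-,\beta_+[$, and $\Lambda'(0)=\mu(A)$. We define $\Phi_A$ by the formula in point~\ref{p1}. For $u\in\,]\ul u,\ol u[$, let $t(u)$ be the solution of $\Lambda'(t)=1/u$. Then
\[
\Phi_A(u)=u\Lambda(t(u))-t(u),\qquad \Phi_A''(u)=-\frac1{u^3\Lambda''(t(u))}<0,
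\]
and $t(u)<0$ if and only if $u>1/\mu(A)$. Outside $[\ul u,\ol u]$ we have $\Phi_A=-\infty$.

\subsection{Exact asymptotics}

Let $\Gamma^\perp$ be the finite group of the pairs $(a,b)\in(\R/2\pi\Z)^2$ such that $e^{i(ak+bn)}=1$ for all $(k,n)\in\Gamma$. By Lemma~\ref{cycles}, its only element with $b=0$ is $(0,0)$.

Since the graph is strongly connected and its cycles generate $\Gamma$, a pair $(a,b)$ belongs to $\Gamma^\perp$ if and only if there are numbers $\omega_\xi$ of modulus one such that
\begin{equation}\label{phase}
e^{i(ak+bn)}\omega_{\xi'}=\omega_\xi\quad\text{for every step }(\xi,k,n,\xi').
\end{equation}
In that case $R(se^{ia},t+ib)$ is conjugate to $R(s,t)$ by a constant diagonal matrix.

Conversely, let $t$ and $b$ be real, let $|s|\le e^{-\Lambda(t)}$, and suppose that $R(s,t+ib)y=y$ with $y\ne0$. Then $|y|\le R(|s|,t)|y|$. By the Perron--Frobenius theorem, $|s|=e^{-\Lambda(t)}$, the vector $|y|$ is positive, and equality holds. Equality in the triangle inequality gives \eqref{phase} with $a=\arg s$ and $\omega=y/|y|$.

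We have thus located all the possible poles of $R_\emptyset+R_-(I-R)^{-1}R_+$ in $|s|\le e^{-\Lambda(\Re t)}$. They are at most simple, and the function is meromorphic on the larger domain \eqref{domain}. Let $t$ range over a compact interval. By Cauchy's formula and compactness, for every small $\delta>0$ there is $\eps>0$ with the following two properties. If $(a,b)\in\Gamma^\perp$ and $\tau=t+i\vartheta$ with $|\vartheta|\le\delta$, then
\[
Z_k(\tau+ib)=e^{-iak}H_{a,b}(\tau)\,e^{k\Lambda(\tau)}+O\big(e^{k(\Lambda(t)-\eps)}\big).
\]
If $\vartheta$ is at distance at least $\delta$ from all these $b$, then $Z_k(t+i\vartheta)=O(e^{k(\Lambda(t)-\eps)})$.

The functions $H_{a,b}$ come from the residues and are holomorphic near $\R$. If $\Pi$ is the Perron projection of $R$ at $s=e^{-\Lambda(t)}$, then
\[
H_{0,0}(t)=\frac{R_-\Pi R_+}{s\,\partial_s\lambda}>0.
\]
Indeed $R_-$ and $\Pi$ are positive, and $R_+$ is non-negative and not zero, because $\int F\,d\mu>0$.

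We insert these estimates in the inversion formula
\[
\int_{\{N_k=n\}}F\circ\s^k\,d\mu=\frac1{2\pi}\int_0^{2\pi}Z_k(t+i\vartheta)\,e^{-n(t+i\vartheta)}d\vartheta .
\]
We have $\Lambda(t+i\vartheta)=\Lambda(t)+i\vartheta\Lambda'(t)-\vartheta^2\Lambda''(t)/2+O(|\vartheta|^3)$, with $\Lambda''(t)>0$. So the integral is $O(k^{-1/2}e^{k\Lambda(t)-nt})$, uniformly in $n$. When $n-k\Lambda'(t)$ stays bounded, Laplace's method gives
\begin{equation}\label{llt}
\int_{\{N_k=n\}}F\circ\s^k\,d\mu=\frac{e^{k\Lambda(t)-nt}}{\sqrt{2\pi k\Lambda''(t)}}\big(H^F(k,n;t)+o(1)\big),
\end{equation}
uniformly in $t$, where
\[
H^F(k,n;t)=\sum_{(a,b)\in\Gamma^\perp}e^{-i(ak+bn)}H_{a,b}(t).
\]
This function is analytic in $t$ and depends only on the class of $(k,n)$ modulo $\Gamma$. It is non-negative, by \eqref{llt} applied along that class. For fixed $k$, its mean over a period in $n$ is $H_{0,0}(t)>0$.

We now return to the return times. By invariance of $\mu$,
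\begin{equation}\label{duality}
\mu\{r_A^n=k\}=\int_{\{N_{k-1}=n-1\}}\one_A\circ\s^{k-1}d\mu,\qquad
\mu\{r_A^n>k\}=\mu\{N_k<n\}.
\end{equation}
Take $u=k/n$ and $t=t(u)$, so that $k\Lambda(t)-nt=n\Phi_A(u)$. Then \eqref{llt} gives the first formula of point~\ref{p2}, with
\[
c_{k,n}(u)=\frac{e^{t-\Lambda(t)}H^{\one_A}(k-1,n-1;t)}{\sqrt{2\pi u\Lambda''(t)}}.
\]
For the tails we sum \eqref{llt}, with $F=1$, over the values of $N_k$. The uniform bound above allows dominated convergence. The numerator of $c_{k,n}$ is then replaced by $\sum_{j\ge1}e^{jt}H^1(k,n-j;t)$ for $\{r_A^n>k\}$ and $t<0$, and by $\sum_{j\ge0}e^{-jt}H^1(k,n+j;t)$ for $\{r_A^n\le k\}$ and $t>0$. Both sums are positive. This proves point~\ref{p2}.

\subsection{The rate function and the cumulant generating function}\label{ss-psi}

Let $F=1$. Markov's inequality bounds $\mu\{N_k\ge n\}$ for $t\ge0$, and $\mu\{N_k<n\}$ for $t\le0$, by $e^{-nt}Z_k(t)$. With \eqref{duality} and Lemma~\ref{approx}, this gives the upper bound of the LDP for every $u$. The lower bound follows from point~\ref{p2} on $]\ul u,\ol u[$, and is trivial outside $[\ul u,\ol u]$. The endpoints are treated in the next section.

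The function $\Lambda$ is an increasing analytic diffeomorphism from $\R$ onto $]-\alpha_0,+\infty[$. We claim that
\[
\Psi_A(\alpha)=-\Lambda^{-1}(-\alpha)\quad\text{for }\alpha<\alpha_0 .
\]
If $\Lambda(t)<-\alpha$, then
\begin{equation}\label{psiup}
\int e^{\alpha r_A^n}d\mu\le\sum_ke^{\alpha k}\mu\{N_k=n\}\le e^{-nt}\sum_ke^{\alpha k}Z_k(t)=O(e^{-nt}),
\end{equation}
which gives the upper bound. For the lower bound we may assume $\alpha\neq0$. Let $\Lambda(t)=-\alpha$ and $u=1/\Lambda'(t)$. We restrict the integral to $\{r_A^n\ge nu\}$ if $\alpha>0$, and to $\{r_A^n\le nu\}$ if $\alpha<0$. This gives the exponent $\alpha u+\Phi_A(u)=-t$, and proves the claim.

Hence $\Psi_A$ is analytic and tends to $+\infty$ at $\alpha_0$. By monotonicity it is infinite from $\alpha_0$ on. The change of variable $\alpha=-\Lambda(t)$ gives \eqref{legendre}.

\section{Temperature zero and the endpoints of the range}\label{s-zero}

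It remains to prove point~\ref{p4}, the lower bound of the LDP at $\ul u$ and $\ol u$, and the convergence of $m_t$. The complement of $A$ has the same sets $\CD_m$, so it is enough to study $t\to+\infty$. We write $\beta=\beta_+$. The integer $M\ge M_0$ is arbitrary.

\subsection{A periodic maximizing measure}

By Lemma~\ref{cycles}, the total of every cycle satisfies $\beta k-n\ge0$. Fix $\xi_*\in\Xi$, and let $V(\xi)$ be the infimum of the sums of $\beta k-n$ along the paths from $\xi$ to $\xi_*$. It is finite, because the graph is strongly connected. The \emph{defect} of a step $e=(\xi,k,n,\xi')$ is
\[
\delta(e)=\beta k-n+V(\xi')-V(\xi)\ge0.
\]
The matrix $R(ze^{-\beta t},t)$ is conjugate, by a diagonal matrix, to the matrix
\[
\widetilde R(z,t)_{\xi\xi'}=\sum_{e=(\xi,k,n,\xi')}P(e)\,z^ke^{-t\delta(e)}.
\]
By \eqref{perron}, its spectral radius is $1$ at $z=z(t):=e^{\beta t-\Lambda(t)}$.

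As $t\to+\infty$, $z(t)$ increases to a finite limit $z_\infty$. Choose $t_0$ and $z_1$ such that $z_\infty<z_1<e^\kappa z(t_0)$. This is possible because $\kappa$ does not depend on $t$. The series $\widetilde R(z_1,t_0)$ converges by \eqref{domain}, and it dominates $\widetilde R(z,t)$ for $|z|\le z_1$ and $t\ge t_0$. So $\widetilde R(z(t),t)$ converges to the matrix
\[
(R_\infty)_{\xi\xi'}=\sum_{e=(\xi,k,n,\xi'),\ \delta(e)=0}P(e)\,z_\infty^k,
\]
which therefore has spectral radius $1$. In particular it is not nilpotent, and some cycle has only steps of zero defect. Its total satisfies $n=\beta k$. By Lemma~\ref{cycles}, this proves point~\ref{p4}.

\subsection{Large deviations at the endpoints}

\begin{lemma}\label{endpoint}
We have $\liminf_k\frac1k\log\mu\{N_k\ge\beta k\}\ge-\log z_\infty$.
\end{lemma}

\begin{proof}
Take $\xi$ in an irreducible component of $R_\infty$ with spectral radius $1$, and put
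\[
a_k=\PP_\xi(k\text{ is a cut},\ \xi_k=\xi,\ N_k=\beta k).
\]
Then $\sum_ka_kz_\infty^k=\sum_j(R_\infty^j)_{\xi\xi}=+\infty$. So for $\eps>0$ there is $k_0\ge1$ with $a_{k_0}\ge(z_\infty e^\eps)^{-k_0}$.

Call \emph{loop} a stretch of length $k_0$, between two cuts with state $\xi$, which contains exactly $\beta k_0$ visits to $A$. Fix a pattern of visits $v\in\{0,1\}^{k_0}$ which occurs in a loop with positive probability. Write $k=ik_0+j$ with $k_0\le j<2k_0$. Consider the event that $i+3$ consecutive loops start at time $0$, and that the first one and the last two have the pattern $v$. By Lemma~\ref{markov} its probability is at least $c\,a_{k_0}^i$, with $c>0$ independent of $k$.

On this event, for $0\le l<k_0$, the number $N_k\circ\s^l$ equals $\beta ik_0$ plus the number of ones of $vvv$ in the positions $[l,l+j[$. The mean over $l$ of this last number is $\beta j$. So for some $l$, which depends only on $v$ and $j$, the event is contained in $\{N_k\circ\s^l\ge\beta k\}$. The lemma follows by invariance, since $\eps$ is arbitrary.
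\end{proof}

Let $k=\lfloor n\ul u\rfloor$. Then $\beta k>n-1$, so $N_k\ge\beta k$ implies $N_k\ge n$. By \eqref{duality} and Lemma~\ref{endpoint},
\[
\liminf_{n\to\infty}\frac1n\log\mu\{r_A^n\le n\ul u\}\ge-\ul u\log z_\infty=\Phi_A(\ul u).
\]
If $\ol u<+\infty$, let $k=\lceil n\ol u\rceil-1$. Then $N_k\le\beta_-k$ implies $N_k<n$, and the lemma applied to the complement of $A$ gives the lower bound $\Phi_A(\ol u)$. This completes the proof of point~\ref{p1}.

\subsection{Convergence of the equilibrium states}

Fix a cylinder $Q$, and choose $M$ as in Subsection~\ref{ss-unique}. We know that $\beta$ is rational, with denominator $d$, say. All the values of $V$, and so all the defects, belong to $\frac1d\Z$. Thus $\widetilde R$ is a power series in $z$ and $w=e^{-t/d}$. After insertion of the weight $e^{t'S_T\one_Q}$, the determinant $\widetilde\Delta(z,w,t')=\det(I-\widetilde R)$ is holomorphic for $|z|e^{|t'|}<z_1$ and $|w|<e^{-t_0/d}$.

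The function $\widetilde\Delta(\cdot,0,0)$ equals $1$ at $z=0$, so it is not identically zero. Now $z(t)$ is a root of $\widetilde\Delta(\cdot,w,0)$ which is continuous in $w>0$ and tends to $z_\infty$. By the Weierstrass preparation theorem and Puiseux's theorem, for small $w$ it is a convergent series in a fractional power of $w$. By \eqref{state},
\[
m_t(Q)=\frac{\partial_{t'}\widetilde\Delta}{z\,\partial_z\widetilde\Delta}\big(z(t),w,0\big)
\]
is a quotient of two such series. As it is bounded, it has a limit when $w\to0$. This holds for every cylinder $Q$, so $m_t$ converges weakly. The theorem is proved.

\section{Two sets for which the conclusions fail}\label{s-ex}

This section is devoted to the proof of Proposition~\ref{counter}.

\subsection{A phase transition with a totally negligible boundary}

The mechanism is the freezing on a quasicrystal studied in \cite{BL}. We produce it with an indicator function.

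Let $Y\subset\Sigma=\{0,1\}^\Z$ be a Sturmian subshift. It is minimal, has no periodic point, and has $L+1$ words of length $L$. Fix $y\in Y$. By minimality, there is a non-increasing sequence of cylinders $Q_L$, equal to $\Sigma$ for small $L$, which shrinks to $y$ so slowly that the following holds: whenever $x_{[0,L-1[}$ is a word of $Y$, at least $\sqrt L$ of the points $x,\dots,\s^{L-1}x$ lie in $Q_L$. For $x\notin Y$, let $m(x)$ be the least $m$ such that $x_{[-m,m]}$ is not a word of $Y$. Put
\[
A=\{x\notin Y:\ x\in Q_{m(x)}\}.
\]
The function $m$ is locally constant outside $Y$ and tends to infinity near $Y$. So $A$ is open and $\partial A\subset\{y\}$. No invariant measure charges this point, and the conclusions of Lemma~\ref{approx} hold.

Divide $x_{[0,k[}$, starting from the left, into shortest words which are not words of $Y$, followed by a remainder which is a word of $Y$. There are at most $2L$ possible pieces of length $L$. At each position of such a piece we have $m\le L$, so the piece contains at least $\sqrt L$ visits to $A$. If $t<0$ satisfies $\sum_{L\geq1}2Le^{t\sqrt L}\le1/2$, we get
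\[
\int e^{tN_k}d\mu_0\le2(k+1)2^{-k}.
\]
Hence $\Lambda(t)\le-\log2$. The reverse inequality holds because $Y\cap A=\emptyset$. So $\Lambda=-\log2$ on a half-line $]-\infty,t]$, and $\alpha_0=\log2$. The function $\Psi_A$, which exists on $]-\infty,\alpha_0[$ by \cite{LS}, is bounded above by $|t|$ there, by \eqref{psiup}. This proves (a).

\subsection{A round set without a rate function}

Let $\Sigma$ be the subshift on $\{0,1,2,3\}$ whose only rule is that $1$ is followed by $2$ or $3$. Let $a_0=(0,0)$, $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(0,2)$, and for a small $\eps>0$ put
\[
y(x)=\sum_{j\ge0}(-\eps)^ja_{x_j}\in\R^2 .
\]
The map $x\mapsto\big(y(x),\sum_{j\ge1}\eps^jx_{-j}\big)$ realizes $\Sigma$ as an affine horseshoe in $\R^3$.

Let $\mu$ be a fully supported Markov measure for which the transitions $2\to2$ and $3\to3$ have different probabilities. Let $\omega=\omega_0\omega_1\cdots$ consist of the letter $1$ followed by alternating runs of $2$'s and $3$'s, so long that $\frac1k\log\mu[\omega_{[0,k[}]$ has no limit. Let $\mathbf n$ be the unit vector orthogonal to $y(\omega)$ and close to $(0,1)$. We take for $D$ the open disc with center $2\mathbf n$ and radius $2$, so that
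\[
A=\big\{x:\ |y(x)|^2<4\langle y(x),\mathbf n\rangle\big\}.
\]
Every point with $x_0\in\{2,3\}$ belongs to $A$.

Suppose that $x_0x_1\cdots$ begins with exactly $L$ zeros, and then agrees with $\omega$ on exactly $J\ge0$ letters. For small $\eps$, both $|y(x)|/\eps^L$ and $|\langle y(x),\mathbf n\rangle|/\eps^{L+J}$ lie in $[1/2,3]$. Moreover the sign of $\langle y,\mathbf n\rangle$ alternates along the run of zeros. So during this run, the orbit visits $A$ every second time for the first $(L-J)^+$ steps, and at most once afterwards. In particular $N_k\le1$ on the cylinder $[0^k\omega_{[0,k[}]$.

Conversely, suppose that $N_k(x)\le\delta k$, with $\delta$ small and $k$ large. Then $x_{[0,k[}$ contains $O(\delta k)$ non-zero letters, hence $O(\delta k)$ runs of zeros. For every run except the last one, the $J$ following letters are non-zero and lie in $[0,k[$, and $L\le J+1+2N$, where $N$ is the number of visits during the run. These runs therefore have total length $O(\delta k)$. The last run, which may extend beyond $k$, covers all but $O(\delta k)$ positions of $[0,k[$. It must satisfy $L-J\le O(\delta k)$, for otherwise it would produce too many visits. So, up to a null set, $x$ belongs to one of the sets
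\[
\s^{-j}[0^L\omega_{[0,k'[}],\qquad 0\le j<k,\quad L\ge k',
\]
where $k'=k-O(\delta k)$.

Together with \eqref{duality}, the two bounds give, for $k=\lceil nu\rceil-1$, $u$ large and $n\to\infty$,
\[
\frac1k\log\mu\{r_A^n\ge nu\}=\frac1k\log\mu[0^k]+\frac1k\log\mu[\omega_{[0,k[}]+O(1/u)+o(1).
\]
The first term on the right converges. The second one oscillates by an amount which does not depend on $u$, since the integers $k$ have bounded gaps. Hence the limit which should define $\Phi_A(u)$ fails to exist for all large $u$. This proves (b).

\end{document}
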